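# Thermal order by disorder for classical Heisenberg spins with Kitaev couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandra, Ramola and Dhar found no order by disorder for classical Heisenberg spins on a periodic hexagonal lattice with equal Kitaev couplings. We extend the analysis to the family $J_x=J_y\ge J_z$, in which the ground states remain continuously degenerate. For $0<J_z<J_x=J_y$ we prove that thermal fluctuations produce long-range herringbone order of the bond energies, so that there is a phase transition at nonzero temperature. A relative anisotropy $T^{1/2-\delta}$ is enough, for any $\delta>0$. The selection is invisible in the harmonic approximation. For equal couplings we prove that every finite open cluster with a dimer covering freezes onto Cartesian states as $T\to0$. With an arbitrarily small density of evenly spread missing bonds, this freezing is uniform in the system size.

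## I. Introduction

The Kitaev model [1] is a standard example of a spin liquid, and its classical limit is frustrated as well. Baskaran, Sen and Shankar [2] identified its Cartesian ground states, in which the spins pair up into dimers and point along the axes. They argued that zero-point motion selects an ordered subset of these.

Chandra, Ramola and Dhar [3] asked whether thermal fluctuations can do the same. For equal couplings on a torus, they showed that the Gaussian fluctuations about almost every ground state carry the same weight. They concluded that there is no order by disorder, and obtained a solid-on-solid description of the limit $T\to0$. Later simulations of the isotropic model agree with this picture [4,5]. Sela *et al.* [4] also considered distorted couplings, and remarked that the liquid then gives way to a conventional $Z_2$ transition. We know of no earlier proof of a transition, or determination of the ordered pattern, for $J_x=J_y>J_z$.

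In this paper we show that thermal order by disorder does occur with Kitaev couplings, arbitrarily close to the model of Ref. [3]. The effect comes from the neighbourhood of the Cartesian states, where the expansion about a generic ground state fails. For $J_z<J_x=J_y$, fluctuations first dimerise each zigzag row, and then lock the rows to each other. We establish the resulting long-range order in the infinite system. We also show that at equal couplings the conclusion of Ref. [3] is reversed by open boundaries or by weak dilution.

Entropic coupling of otherwise independent chains goes back to Villain *et al.* [6], and the counting of soft modes to Moessner and Chalker [7]. Biskup, Chayes, Kivelson and Nussinov [8] proved order by disorder in other models, by combining harmonic free energies with chessboard estimates [9]. We use the same Peierls strategy, but two of its ingredients are missing here. The harmonic free energy does not distinguish the competing states, and the reflection positivity available to us acts in one direction only.

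## II. Definition of the model

We draw the hexagonal lattice as a brick wall. The sites are $(i,j)\in\mathbb Z_M\times\mathbb Z_L$, where $i$ labels the rows and $L,M$ are multiples of 4. The horizontal bond $(i,j)$ joins the sites $(i,j)$ and $(i,j+1)$. It has type $x$ if $i+j$ is even, and type $y$ otherwise. A $z$-bond joins $(i,j)$ to $(i+1,j)$ when $i+j$ is even.

Each site carries a unit vector $\vec S_v$. For a bond $e=uv$ of type $\alpha$, let $\varepsilon_e=S_u^\alpha S_v^\alpha$. The Hamiltonian is

$$H=-\sum_e J_e\,\varepsilon_e,\qquad J_x=J_y=1,\quad J_z=\Delta\in(0,1]. \tag{1}$$

If one coupling exceeded both others, the energy alone would fix the dimers [2]. Thus (1) is the case in which fluctuations have a choice to make. Completing squares gives

$$H=-\frac{LM}{2}+\frac12\sum_e J_e(S_u^\alpha-S_v^\alpha)^2+\frac{1-\Delta}{2}\sum_v(S_v^z)^2 .$$

For $\Delta<1$, a ground state has $S^z=0$, and the bond energies $\varepsilon_{ij}$ of row $i$ alternate between $\cos^2\theta_i$ and $\sin^2\theta_i$. The angles $\theta_i$ are arbitrary and independent. The Cartesian states have $\theta_i\in\{0,\pi/2\}$, which gives $2^M$ stackings of dimerised rows.

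About any of these stackings, the quadratic Hamiltonian is a sum of independent forms $\frac12(a^2+b^2)-J_eab$, one for each bond without a dimer. All stackings therefore have the same harmonic spectrum.

We write $\beta=1/T$, and prove two results.

**Theorem A.** *Fix $0<\delta<1/2$. There is a $\beta_0(\delta)$ such that the following holds whenever*

$$\beta\ge\beta_0,\qquad \beta^{-1}\le\Delta\le1-\beta^{-1/2+\delta}. \tag{2}$$

*In every limit of the Gibbs measure as $L,M\to\infty$, any two distinct horizontal bonds, at any separation, satisfy*

$$\Big|\langle\varepsilon_{ij}\varepsilon_{i'j'}\rangle-\langle\varepsilon_{ij}\rangle\langle\varepsilon_{i'j'}\rangle-\tfrac14(-1)^{j-j'}\Big|\le\beta^{-1/3}. \tag{3}$$

The dimers thus occupy the same parity of $j$ in all rows. Rows of $x$-dimers alternate with rows of $y$-dimers, which is the herringbone pattern.

**Theorem B.** *Let $\Delta=1$, and let the spins occupy a finite subgraph of the planar hexagonal lattice that has $V$ sites and admits a dimer covering. Suppose that every site is within distance $r\ge1$ of a site with fewer than three bonds. Then, for $\beta$ above an absolute constant,*

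$$0\le\frac1V\sum_{e\sim e'}\langle\varepsilon_e\varepsilon_{e'}\rangle\le C\,r\left(\frac{\log\log\beta}{\log\beta}\right)^{1/2}. \tag{4}$$

*Here $C$ is absolute, and the sum runs over pairs of distinct bonds that share a site.*

In a ground state of such a graph, the $\varepsilon_e$ are nonnegative and add up to 1 at each site. The sum in (4) therefore vanishes exactly for the Cartesian ground states.

Sections III–VIII prove Theorem A. In them we assume (2) with $\beta_0$ large, and $C,c$ denote positive constants that depend only on $\delta$. Section IX proves Theorem B.

## III. Finite temperature partition function

We expand each factor $e^{\beta J_e\varepsilon_e}$ in powers. A given spin component enters only one bond, so odd powers integrate to zero. The even powers are integrated with

$$\int\frac{d\vec S}{4\pi}\prod_\alpha(S^\alpha)^{2n_\alpha}=\frac{\prod_\alpha(2n_\alpha-1)!!}{(2N+1)!!},\qquad N=\sum_\alpha n_\alpha .$$

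This gives

$$Z=\sum_{\{n_e\ge0\}}\prod_e w_{n_e}J_e^{2n_e}\prod_v p(N_v),\qquad w_n=4^{-n}\binom{2n}{n},\qquad p(N)=\frac{\beta^N}{(2N+1)!!}, \tag{5}$$

where $N_v$ is the sum of the $n_e$ at $v$. We shall use the standard relations

$$\sum_nw_nx^n=(1-x)^{-1/2},\qquad\sum_{k<n}w_k=2nw_n,\qquad[\pi(n+\tfrac12)]^{-1/2}\le w_n\le(\pi n)^{-1/2}.$$

All terms in (5) are positive, so they define a probability measure on the $n_e$. Differentiating with respect to the couplings gives, for distinct bonds of unit coupling,

$$\langle\varepsilon_e\rangle=\frac2\beta\langle n_e\rangle,\qquad\langle\varepsilon_e\varepsilon_{e'}\rangle=\frac4{\beta^2}\langle n_en_{e'}\rangle,\qquad\langle n_e^4\rangle\le C\beta^4. \tag{6}$$

The last bound holds for every bond, because the $s$-th factorial moment of $2n_e$ is $(\beta J_e)^s\langle\varepsilon_e^s\rangle$.

Since $p(N)/p(N-1)=\beta/(2N+1)$, the function $p$ is log-concave, with maximum $P$ at $N_0=\lfloor(\beta-1)/2\rfloor$. We put

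$$\sigma=\sqrt{\beta/2},\qquad\eta=\frac{N-N_0}{\sigma},\qquad R=\beta^{\epsilon},\qquad\rho=\beta^{-\delta/2},\qquad\epsilon=\frac{\delta}{10m}.$$

Here $m\ge1$ is an absolute constant that will be fixed in Sec. V. Summing the logarithms of the ratios, and then using concavity, we get

$$p(N)=Pe^{-\eta^2/2+O(R^3/\sigma)}\ \text{ for }|\eta|\le R,\qquad p(N)\le CPe^{-|\eta|}\ \text{ for all }N. \tag{7}$$

Next consider a $z$-bond with value $k$. Let $N$ and $N'$ be the sums of the two horizontal variables at its two ends. Its weight, together with those of its two sites, is $\phi_N(k)\phi_{N'}(k)$, where

$$\phi_N(k)=\sqrt{w_k}\,\Delta^k\,p(N+k).$$

We regard $\phi_N$ as a vector in $\ell^2$, and write $U=(1-\Delta^2)^{-1/2}$. By (2), $U^2\le\beta^{1/2-\delta}$. We claim that

$$\|\phi_N\|\le C\sqrt U\,Pe^{-|\eta|}\quad\text{for all }N, \tag{8}$$

$$\langle\phi_N,\phi_{N'}\rangle=UP^2e^{-(\eta^2+\eta'^2)/2}\,[1+O(\rho)]\quad\text{for }|\eta|,|\eta'|\le R. \tag{9}$$

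For (8), insert $p(N+k)\le CPe^{-|\eta|+k/\sigma}$ and sum the series. For (9), note that

$$1-Ck\Big(\frac R\sigma+\frac k\beta\Big)\le\frac{p(N+k)}{p(N)}\le e^{CRk/\sigma}.$$

We average the product of two such ratios over the distribution $w_k\Delta^{2k}/U$. Its first two moments are $O(U^2)$ and $O(U^4)$, and its generating function is explicit. The result is $1+O(RU^2/\sigma+U^4/\beta)=1+O(\rho)$, and (7) then gives (9).

## IV. A bound on the probability of defects

Consider a segment of a row with sites $1,\dots,d$, where $d$ is even, and horizontal variables $\mathbf n=(n_0,\dots,n_d)$. Site $j$ has horizontal sum $\bar N_j=n_{j-1}+n_j$, with scaled value $\eta_j$. The $z$-bonds of the even sites leave the segment on one side, and those of the odd sites on the other. Define

$$A_d(a,b)=\sum_{\mathbf n:\ n_0=a,\ n_d=b}W(\mathbf n)\,|\Phi^{\rm even}_{\mathbf n}\rangle\langle\Phi^{\rm odd}_{\mathbf n}|,\qquad W(\mathbf n)=\prod_{j=1}^d\sqrt{w_{n_{j-1}}w_{n_j}} .$$

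Here $\Phi^{\rm even}_{\mathbf n}$ is the tensor product of the $\phi_{\bar N_j}$ over even $j$, and similarly for odd $j$. The transfer matrix of a whole row is $A=\sum_aA_L(a,a)$, and that of the next row is its transpose $A^t$. Therefore

$$Z=\|A\|^M,\qquad\|B\|\equiv\big[\mathrm{Tr}(BB^t)^{M/2}\big]^{1/M}.$$

This is the Schatten norm of index $M$. It is multiplicative under tensor products, dominates the operator norm, and equals $\|u\|\|v\|$ on $|u\rangle\langle v|$. On matrices with nonnegative entries, it increases with each entry.

Segments are joined by

$$A_{d+d'}(a,b)=\sum_cA_d(a,c)\otimes A_{d'}(c,b).$$

Reversing a segment exchanges its odd and even sites, so $\|A_d(b,a)\|=\|A_d(a,b)\|$. This symmetry will take the place of horizontal reflection positivity.

Let $\Lambda_d$ and $\Sigma_d$ be the maximum and the sum of $\|A_d(a,b)\|$ over $a,b$. For $a\ge2\beta$, raising $a$ by one multiplies every entry by at most $1/4$, and the same holds for $b$. Hence $\Sigma_d\le\beta^3\Lambda_d$.

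The joining formula gives $\Sigma_{d+d'}\le\Sigma_d\Sigma_{d'}$, so $\lambda=\lim\Sigma_d^{1/d}=\inf\Sigma_d^{1/d}$ exists. Now join $q$ segments, and keep only the end values $a,b,a,b,\dots$, with $(a,b)$ the maximising pair. This gives $\Sigma_{qd}\ge\Lambda_d^q$, and likewise $\|A\|\ge\Lambda_{L/2}^2$. We conclude that

$$\Lambda_d\le\lambda^d\le\Sigma_d\le\beta^3\lambda^d,\qquad\|A\|\ge\beta^{-6}\lambda^L. \tag{10}$$

A *cell* is a segment of even length $\ell$ that starts at a site $j\equiv1\pmod\ell$. Let $\mathcal E$ be an event that depends on the bonds touching a cell. Write $\Sigma_\ell(\mathcal E)$ for $\Sigma_\ell$ with the indicator of $\mathcal E$ inserted.

Suppose that $\mathcal E$ is imposed on $q\ge1$ cells of a row. The rest of the row consists of at most $q$ segments. By (10), the norm of the restricted transfer matrix is at most

$$\Sigma_\ell(\mathcal E)^q\,\beta^{3q}\lambda^{L-q\ell}\le\|A\|\,\big[\beta^9\Sigma_\ell(\mathcal E)\lambda^{-\ell}\big]^q .$$

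Hölder's inequality, $|\mathrm{Tr}\prod_{i=1}^MB_i|\le\prod_i\|B_i\|$, now shows that for any set $X$ of non-overlapping cells

$$\mathrm{Prob}(\mathcal E\text{ occurs in every cell of }X)\le\big[\beta^9\,\Sigma_\ell(\mathcal E)\,\lambda^{-\ell}\big]^{|X|}. \tag{11}$$

The number $\lambda$ depends on $M$, but all the estimates below are uniform in $M$.

## V. Equivalence of a row to a solid-on-solid chain

Call a site *regular* if $|\eta_j|\le R$ and $\min(n_{j-1},n_j)\le\sigma R^2$. Call a segment regular if all its sites are. In a regular segment, weak bonds with $n\le\sigma R^2$ alternate with dimers with $n=\beta/2+O(\sigma R^2)$. We put $\tau=+1$ if the even bonds are weak, and $\tau=-1$ otherwise.

Take a regular stretch of $q$ dimers that begins and ends with a weak bond. To pass to continuous variables, divide $[0,\infty)$ into consecutive intervals $I_n$ with $\int_{I_n}(\pi s)^{-1/2}ds=w_n$. The left end of $I_n$ is $\pi n^2w_n^2$, so $I_n\subset[n-\frac12,n+1]$.

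We replace each weak $n$ by a real number in $I_n$, and each dimer value by a real number in $[n,n+1)$. Distinct configurations become disjoint boxes, and each $\eta_j$ changes by at most $2/\sigma$.

Let $y_0,\dots,y_q$ be the real weak values divided by $\sigma$. Let $\xi_t$ be the mean of the two real $\eta$'s of dimer $t$. Then

$$\eta_{\rm right}=\xi_t+\tfrac12(y_t-y_{t-1}),\qquad\eta_{\rm left}=\xi_t-\tfrac12(y_t-y_{t-1}). \tag{12}$$

A dimer has weight $w_n=(\pi\sigma^2)^{-1/2}[1+O(\rho)]$. Collecting the factors, we find

$$\prod_{j=0}^{2q}w_{n_j}\prod_{j=1}^{2q}\sqrt U\,Pe^{-\eta_j^2/2}=e^{O(\rho q)}\sqrt{\sigma/\pi}\;\lambda_*^{2q}\,\mu_q(\text{box}), \tag{13}$$

where $\lambda_*^2=\kappa UP^2\sqrt{\sigma/\pi}$ and

$$d\mu_q=\kappa^{-q}\prod_{t=0}^q\frac{dy_t}{\sqrt{y_t}}\;\prod_{t=1}^qe^{-(y_t-y_{t-1})^2/4}\,\frac{e^{-\xi_t^2}d\xi_t}{\sqrt\pi}.$$

This describes a chain of heights $y_t\ge0$ bound to a wall, together with independent Gaussian variables $\xi_t$. It contains neither $\beta$ nor $\Delta$. The constant $\kappa$ is the largest eigenvalue of

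$$K(y,y')=(yy')^{-1/4}e^{-(y-y')^2/4}\quad\text{on }L^2(0,\infty).$$

In the Appendix we show that $\kappa$ is simple and isolated, with normalised eigenfunction $\psi>0$, and that $\psi^2$ has finite moments of all orders. We write $\mathbb E$ for averages in the corresponding stationary Markov chain, whose marginal density is $\psi^2$.

Equation (13) gives a lower bound on $\lambda$. Sandwich $A_{2q}(a,b)$ between tensor powers of the unit vector $\phi_{N_0}/\|\phi_{N_0}\|$, sum over $a,b$, and use (9). Then $\Sigma_{2q}$ is at least $e^{-C\rho q}$ times the sum of (13) over the regular configurations.

The boxes of these configurations cover the region $y_t\le R/2$, $|\xi_t|\le R/4$. The $\mu_q$-measure of this region grows with $q$ like the $q$-th power of

$$\kappa^{-1}\big\|1_{[0,R/2]}K1_{[0,R/2]}\big\|\;\mathrm{Prob}(|\xi|\le R/4).$$

This number exceeds $1-\rho$, because the tails of $\psi$ and of $\xi$ decay faster than any power of $R$. Hence

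$$\lambda\ge(1-C\rho)\,\lambda_*\ge c\sqrt U\,P\sigma^{1/4}. \tag{14}$$

We now show that the two ends of the dimers are statistically different. Take two independent stationary chains, and put

$$Y_t=y_t+y_t',\qquad\zeta_t=\xi_t+\xi_t'+\tfrac12(Y_t-Y_{t-1}).$$

By (12), $\zeta_t$ is the sum of the right-end values. The sum of the left-end values has the law of the process $-\zeta$.

The variable $Y_0-\mathbb EY_0$ is bounded below and unbounded above, so its odd moments of high enough order are positive. By the ergodic theorem, there is then a finite $\nu$ for which

$$D=Y_\nu-\frac1\nu\sum_{t=0}^{\nu-1}Y_t$$

has a nonzero odd moment. Let $m$ be the lowest such order. Summation by parts shows that $\sum_{t=1}^\nu(t/\nu)\zeta_t$ equals $D/2$ plus an independent centred Gaussian. Its $m$-th moment is therefore $2^{-m}\mathbb ED^m\ne0$. Expanding this power, we find a monomial with

$$G(\zeta)=\prod_{t=1}^\nu\zeta_t^{r_t},\qquad\sum_tr_t=m\ \text{ odd},\qquad g\equiv\mathbb EG\neq0. \tag{15}$$

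The numbers $m,\nu,g$ are absolute constants. For the left ends, the mean of $G$ is $-g$. This difference is what locks the rows together.

## VI. The cost of domain walls

Let $d$ be an even integer within 2 of $\sqrt R$. The triangle inequality and (8) give

$$\Sigma_d(\text{irregular})\le(C\sqrt U\,P)^d\sum_{\mathbf n\ \rm irregular}W(\mathbf n)\,e^{-\sum_j|\eta_j|}.$$

A configuration is determined by $\bar N_1,\dots,\bar N_d$ and by $n_0\le\bar N_1$. There are two cases.

First suppose that some $|\eta_j|>R$. Since $W\le1$, these terms of the sum contribute at most $C\beta(C\sigma)^de^{-R/2}$. By (14), their share of $\Sigma_d/\lambda^d$ is at most $e^{-R/3}$.

Otherwise all $|\eta_j|\le R$, and at some site both bonds exceed $\sigma R^2$. Since

$$|n_{j+1}-n_{j-1}|=|\bar N_{j+1}-\bar N_j|\le2\sigma R,$$

every bond of the segment exceeds $\sigma R^2/2$. At each site, one bond also exceeds $\beta/5$. Thus $W\le(C\sigma^{-3/4}R^{-1/2})^d$. By (14), the share of these terms is at most $\beta(CR^{-1/2})^d$.

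Together, the two cases give $\Sigma_d(\text{irregular})\le e^{-d}\lambda^d$.

We now choose the cell length $\ell$ to be a multiple of $d$ between $\beta^{6m+1}$ and $2\beta^{6m+1}$. An irregular cell contains an irregular segment of length $d$. Bounding the parts on either side of it by (10), we obtain

$$\Sigma_\ell(\text{irregular})\le\ell\,\beta^6e^{-d}\,\lambda^\ell. \tag{16}$$

## VII. The cost of stacking faults

Two adjacent rows share only their $z$-bonds. We shall construct a function of these bonds that reveals the value of $\tau$ in either row.

Given the horizontal variables, the $z$-bonds are independent, with distributions

$$\pi(k)=\frac{\phi_N(k)\phi_{N'}(k)}{\langle\phi_N,\phi_{N'}\rangle}.$$

Let $\pi_0$ be this distribution for $N=N'=N_0$. Put $h_0=1$, and for $1\le r\le m$ put

$$h_r(k)=(-1)^k\binom rk\frac{\sigma^r}{\pi_0(k)}.$$

This vanishes for $k>r$. By (2), $|h_r|\le C\sigma^rU\Delta^{-2r}\le\beta^{3r}$. We claim that, for $|\eta|,|\eta'|\le R$,

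$$\sum_k\pi(k)h_r(k)=(\eta+\eta')^r+O(\rho R^r). \tag{17}$$

To see this, use (7) and (9) to write $\pi(k)/\pi_0(k)=[1+O(\rho)]e^{\Theta(k)}$. The prefactor is independent of $k$, and

$$\Theta(k)=\log\frac{p(N+k)\,p(N'+k)\,p(N_0)^2}{p(N)\,p(N')\,p(N_0+k)^2}.$$

Since $p(N)\propto(\beta/2)^N/\Gamma(N+\frac32)$, the function $\Theta$ is smooth in real $k$. For $0\le k\le r$, the asymptotics of the polygamma functions give

$$\Theta=O\Big(\frac R\sigma\Big),\qquad\Theta'=-\frac{\eta+\eta'}\sigma+O\Big(\frac{R^2}{\sigma^2}\Big),\qquad\Theta^{(s)}=O(R\sigma^{1-2s})\quad(s\ge2).$$

The sum $\sum_k(-1)^k\binom rke^{\Theta(k)}$ equals $(-1)^r$ times the $r$-th derivative of $e^\Theta$ at some point of $[0,r]$. Multiplying by $\sigma^r$ gives $(\eta+\eta')^r+O(R^{r+1}/\sigma)$, which proves (17).

Each side of a cell has $\ell/2$ $z$-bonds. We discard the first and the last. From the rest we form $Q=\lfloor(\ell/2-2)/\nu\rfloor$ consecutive windows of $\nu$ bonds each. With $k_1,\dots,k_\nu$ denoting the values in a window, we define

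$$\mathcal S=\frac1{Qg}\sum_{\rm windows}\ \prod_{t=1}^\nu h_{r_t}(k_t).$$

In a regular cell, put $s=\tau$ on the side of the even sites and $s=-\tau$ on the side of the odd sites. Thus $s=+1$ exactly when the sites of that side are right ends of dimers. We call a cell **good** if it is regular and $s\mathcal S>0$ on both sides. Otherwise we call it bad.

We now bound the weight of the regular cells with $s\mathcal S\le0$. We treat the even side; the odd side follows by transposition. Fix $a,b$ and $\tau$, and let $B$ be $A_\ell(a,b)$ restricted to regular configurations with this $\tau$. Let $\Pi$ be the projector onto $s\mathcal S\le0$.

We have $\|\Pi B\|^2=\|B^t\Pi B\|'$, where the prime denotes the Schatten norm of index $M/2$. This index is even, so the primed norm is also monotone in nonnegative entries. Explicitly,

$$B^t\Pi B=\sum_{\mathbf n,\mathbf n'}W(\mathbf n)W(\mathbf n')\,\langle\Phi^{\rm even}_{\mathbf n},\Phi^{\rm even}_{\mathbf n'}\rangle\;\mathrm{Prob}(s\mathcal S\le0\mid\mathbf n,\mathbf n')\;|\Phi^{\rm odd}_{\mathbf n}\rangle\langle\Phi^{\rm odd}_{\mathbf n'}|. \tag{18}$$

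Both rows in this sum have the same $\tau$. Call the pair $(\mathbf n,\mathbf n')$ *typical* if the average of $sG(\eta+\eta')/g$ over the windows is at least $1/2$.

For a typical pair, (17) shows that the conditional mean of $s\mathcal S$ is at least $\frac12-O(\rho R^m)\ge\frac14$. The $Q$ terms of $\mathcal S$ are conditionally independent, and each product is bounded by $\beta^{3m}$. Hoeffding's inequality [10] bounds the probability in (18) by

$$\exp(-cQ\beta^{-6m})\le e^{-c\beta}.$$

The typical part of (18) is therefore at most $e^{-c\beta}B^tB$, entry by entry. By (10), its norm is at most $e^{-c\beta}\lambda^{2\ell}$.

For the atypical part, we bound the probability by 1 and use the triangle and Cauchy–Schwarz inequalities. Each row then carries the weight $W\prod_j\|\phi_{\bar N_j}\|$, which we evaluate by (9) and (13).

The ends of the cell cost only a factor $\beta^C$. For $\tau=+1$ we have $q=\ell/2$, and the two end bonds satisfy $\sqrt w\le\beta w$. For $\tau=-1$ we have $q=\ell/2-1$, and each of the two leftover sites contributes at most $C\lambda_*$. The norm of the atypical part is thus at most

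$$\beta^Ce^{C\rho\ell}\lambda_*^{2\ell}\;(\mu_q\otimes\mu_q)(\text{boxes of atypical pairs}).$$

Define

$$F=\frac{G(\zeta)}g\,1\{\max_t|\zeta_t|\le3R\}.$$

Then $|F|\le CR^m$, and $\mathbb EF\ge0.9$ for large $\beta$. When $s=-1$, we first change the signs of all $\xi_t,\xi'_t$. This preserves the measure and, since $G$ is odd, reduces the problem to the case $s=+1$.

Passing to real variables changes $G$ by $O(R^{m-1}/\sigma)$. Hence, on an atypical box, the average of $F$ over the windows is at most $0.6$. All heights in such a box are at most $2R^2$. By Eq. (A1) of the Appendix, these boxes have total measure at most $CR^2\exp(-c\ell R^{-2m})$.

Now $R^{-2m}=\beta^{-\delta/5}$ is much larger than $\rho$. Using (14), we see that the atypical part also has norm at most $e^{-c\beta}\lambda^{2\ell}$.

A regular cell allows at most $\beta^2$ pairs $(a,b)$. Summing over these, over the two values of $\tau$ and over the two sides, we get

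$$\Sigma_\ell(\text{regular but bad})\le e^{-c\beta}\lambda^\ell. \tag{19}$$

## VIII. Long-range order

The length $\ell$ is a power of $\beta$, while $d\ge\beta^{\epsilon/2}-2$. Combining (11), (16) and (19), we therefore have

$$\mathrm{Prob}(\text{all cells of }X\text{ are bad})\le p_0^{|X|},\qquad p_0=\exp(-\tfrac12\beta^{\epsilon/2}). \tag{20}$$

Let $L,M\to\infty$, passing to a subsequence along which the law of the $n_e$ also converges. The moment bound in (6) makes this possible, and shows that (6) and (20) persist in the limit.

The cells form a square lattice, and **adjacent good cells have the same $\tau$**. Horizontal neighbours share an end bond, which is either weak in both or a dimer in both. Vertical neighbours share a side, even for both or odd for both, and hence share the value of $\mathcal S$.

We apply the Peierls argument, counting diagonal neighbours as connected for bad cells. A cell that is not in an infinite good cluster is either bad or surrounded by a bad circuit. By (20), this has probability at most

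$$p_0+\sum_{n\ge4}n(8p_0)^n\le Cp_0 .$$

Since $8p_0<1$, there is almost surely no infinite bad path. The infinite good cluster is therefore unique, and it carries a single value of $\tau$.

Let $P_j$ be the probability that the dimers of this cluster have the parity of $j$, so that $P_j+P_{j+1}=1$. In a good cell, $2n_e/\beta$ is within $CR^2/\sigma\le C\beta^{-2/5}$ of 1 on the dimers, and of 0 on the weak bonds. By (6) and the Cauchy–Schwarz inequality, the event that a cell lies outside the cluster contributes $O(\sqrt{p_0})$. Hence

$$\langle\varepsilon_{ij}\rangle=P_j+O(\beta^{-2/5}),\qquad\langle\varepsilon_{ij}\varepsilon_{i'j'}\rangle=P_j\,1\{j\equiv j'\ ({\rm mod}\ 2)\}+O(\beta^{-2/5}).$$

The translation $(i,j)\to(i+1,j+1)$ is a symmetry of the measure, so $P_j=\frac12+O(\beta^{-2/5})$. This gives (3), and proves Theorem A.

By (3), the spatial average of $(-1)^j\varepsilon_{ij}$ does not vanish in the infinite system. This average changes sign under the translation above. That symmetry is therefore spontaneously broken, and the Gibbs state is not unique. At high temperature it is unique, by Dobrushin's criterion [11]. Thus there is a phase transition for every $0<\Delta<1$.

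## IX. Equal couplings with missing bonds

We turn to Theorem B. Equations (5)–(7) hold on any subgraph, with $\eta_v$ now denoting the scaled value of the full sum $N_v$. All constants in this section are absolute. We sort the bond variables by size and use a spanning forest, as in the power counting of Feynman integrals [12].

For a connected subgraph $\mathcal C$ with $v$ sites and $e$ bonds, let $b(\mathcal C)=3v-2e$ be the number of its unused half-bonds. A single site has $b=3$, and a single bond has $b=4$. If $v\ge3$, then $b\ge5$. Indeed, a tree has $b=v+2$. A planar graph that contains a cycle, and none shorter than 6, has $e\le\frac32(v-2)$ by Euler's formula.

Next, start at any site of $\mathcal C$, and follow a path of length at most $r$ towards a site with fewer than three bonds. Stop where the path leaves $\mathcal C$, or at its end. The stopping site has an unused half-bond, so $v\le Cr^2b$. Consequently

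$$b(\mathcal C)-4\ge\vartheta\,v\quad\text{for }v\ge3,\qquad\vartheta=c/r^2. \tag{21}$$

Let $E$ be the set of bonds. For a lower bound on $Z$, fix a dimer covering. Keep the terms with $|n_e-N_0|\le\sigma$ on the dimers and $n_e\le\sigma$ elsewhere. This gives

$$Z\ge c^VP^V\sigma^{|E|/2-V/4}. \tag{22}$$

Put $\bar t=\lfloor\log_2(\sigma/6)\rfloor$. The *level* $t_e$ of a bond is the largest $t\in\{1,\dots,\bar t\}$ with $n_e\ge2^t\sigma$, or 0 if there is none. Fix all the levels, and let $E_t$ be the set of bonds of level at least $t$. Adding bonds in decreasing order of level, we build a forest $\mathcal F\subset E_1$ such that $\mathcal F\cap E_t$ spans each component of $E_t$, for every $t\ge1$. Isolated sites count as components.

We split the factor $e^{-|\eta_v|}$ in (7) into five equal parts, and use them as follows.

1. One part goes to each bond at $v$, where it cuts off values $n_e>N_0$. The sum of $w_{n_e}$ over a bond outside $\mathcal F$ is then at most $C(2^{t_e}\sigma)^{1/2}$.
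2. One part is used to sum over the bonds of $\mathcal F$. Given the other bonds, these are determined by the $N_v$ at the non-root sites of the forest. Each of them contributes at most $C\sigma(2^{t_e}\sigma)^{-1/2}$.
3. The last part gives a factor $e^{-\sigma/15}$ at each site with no bond of level $\bar t$, since $N_v<\sigma^2/2$ there. Let $I$ be the number of such sites.

For each $t\ge1$, summing over the components $\mathcal C$ of $E_t$ gives

$$|E_t|-2|\mathcal F\cap E_t|=-\frac V2-\frac12\sum_{\mathcal C}\,[b(\mathcal C)-4].$$

We multiply the factors above and divide by (22). The given levels then have probability at most

$$C^V\,e^{-\sigma I/15}\;2^{-\frac14\sum_{t=1}^{\bar t}\sum_{\mathcal C}[b(\mathcal C)-4]}. \tag{23}$$

Let $t_*=\lfloor\bar t/2\rfloor$, and let $X$ be the number of sites with at least two bonds in $E_{t_*}$. For every $t\le t_*$, these sites lie in components with $v\ge3$. The only negative terms in the exponent come from isolated sites, and these are counted in $I$. By (21), the double sum in (23) is at least $\vartheta t_*X-\bar tI$.

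Since $2^{\bar t/4}e^{-\sigma/15}\le1$, the probability (23) is at most $C^V2^{-\vartheta t_*X/4}$. There are at most $(\bar t+1)^{3V/2}$ choices of levels, so

$$\big\langle2^{\vartheta t_*X/4}\big\rangle\le\big[C(\bar t+1)^{3/2}\big]^V .$$

Jensen's inequality now gives

$$\frac{\langle X\rangle}V\le Cr^2\,\frac{\log\log\beta}{\log\beta}.$$

If two bonds meet at a site $v$ that is not counted in $X$, one of them has $n<\sigma^{3/2}$. By (6), for any two bonds meeting at $v$,

$$0\le\langle\varepsilon_e\varepsilon_{e'}\rangle\le C\sigma^{-1/2}+C\,\mathrm{Prob}(v\text{ is counted in }X)^{1/2}.$$

Summing over the sites and using the Cauchy–Schwarz inequality proves Theorem B.

## X. Discussion

We have shown that thermal fluctuations alone can order classical spins with Kitaev couplings. As $\Delta\to1$, the ordered phase includes all temperatures below $(1-\Delta)^{2+o(1)}$. The isotropic model at $T=0$ therefore lies on the boundary of an entropically ordered phase.

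The mechanism has two scales. A domain wall within a row has a weight smaller than any power of $T$. The coupling between rows is weak, but it is at least a power of $T$, and so it prevails over the walls. This coupling is an anharmonic effect. It arises because the heights $y_t$ are bounded on one side only, which makes odd correlations at the two ends of the dimers differ.

At equal couplings, Eq. (23) shows why the result of Ref. [3] is delicate. A dimer has $b=4$ and is exactly marginal, while larger planar clusters are suppressed. On a perfect torus, the whole lattice is a cluster with $b=0$, and it is favoured instead. An open boundary, or evenly spread missing bonds, removes this exception.

Our results do not decide what happens on the perfect isotropic lattice when the infinite-volume limit is taken first. In particular, the $1/R^2$ correlations proposed in Ref. [3] are not proved here. The constant $\beta_0$ in our proof is far too large for numerical use, and we do not claim that the exponent $1/2$ in (2) is optimal.

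## Appendix: Properties of the height chain

The operator with kernel $e^{-(y-y')^2/4}y'^{-1/4}$ is bounded on $L^2(0,\infty)$. Its part with $y'\le1$ is Hilbert–Schmidt, and the rest is dominated by a Gaussian convolution. It follows that restricting $K$ to $[0,y_*]^2$ changes it by $O(y_*^{-1/4})$ in norm. The restriction is Hilbert–Schmidt, so $K$ is compact.

The operator $K$ is also positive semidefinite, and its kernel is strictly positive. By the Perron–Frobenius theorem [13], its largest eigenvalue is simple, with an eigenfunction $\psi>0$. In particular, the stationary chain is ergodic.

The eigenvalue equation reads

$$\kappa\,y^{1/4}\psi(y)=\int e^{-(y-y')^2/4}\,y'^{-1/4}\psi(y')\,dy'.$$

Since $1+y\le(1+y')(1+|y-y'|)$, it shows that $(1+y)^a\psi\in L^2$ implies $(1+y)^{a+1/4}\psi\in L^2$. Hence all moments of $\psi^2$ are finite.

Now let $F$ be a function of $\nu$ consecutive steps of two chains. Suppose that $|F|\le F_0$, where $F_0\ge1$, and that $\mathbb EF\ge0.9$. Consider $Q$ consecutive windows. We claim that

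$$(\mu_q\otimes\mu_q)\Big\{\text{all four end heights}\le y_*,\ \sum_{\rm windows}F\le0.6\,Q\Big\}\le4y_*\,e^{-cQ/F_0^2}. \tag{A1}$$

The proof is the usual spectral argument for Markov chains [14]. Let $\mathcal K_\gamma$ be the transfer operator across one window, with the factor $e^{-\gamma F}$ inserted. Then $\mathcal K_0=(K\otimes K/\kappa^2)^\nu$ has the simple isolated top eigenvalue 1, with eigenvector $\Psi=\psi\otimes\psi$.

For $0\le\gamma F_0\le1$, pointwise comparison of the kernels gives $\|\mathcal K_\gamma-\mathcal K_0\|_{\rm op}\le2\gamma F_0$. Moreover,

$$\langle\Psi,\mathcal K_\gamma\Psi\rangle=\mathbb Ee^{-\gamma F}\le1-0.9\gamma+\gamma^2F_0^2 .$$

For small $\gamma F_0$, second-order perturbation theory applied to $\mathcal K_\gamma^t\mathcal K_\gamma$ therefore yields

$$\|\mathcal K_\gamma\|_{\rm op}\le1-0.9\gamma+C\gamma^2F_0^2 .$$

The steps outside the windows have norm 1. Each of the two end vectors is $(yy')^{-1/4}$ restricted to $[0,y_*]^2$, and has squared norm $4y_*$. By Markov's inequality, the left side of (A1) is at most

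$$4y_*\exp\big[Q(-0.3\gamma+C\gamma^2F_0^2)\big].$$

Taking $\gamma=c/F_0^2$ with $c$ small proves (A1).

## References

[1] A. Kitaev, Ann. Phys. **321**, 2 (2006).

[2] G. Baskaran, D. Sen and R. Shankar, Phys. Rev. B **78**, 115116 (2008).

[3] S. Chandra, K. Ramola and D. Dhar, Phys. Rev. E **82**, 031113 (2010); arXiv:1004.4627.

[4] E. Sela, H.-C. Jiang, M. H. Gerlach and S. Trebst, Phys. Rev. B **90**, 035113 (2014).

[5] P. A. McClarty, R. Moessner, K. Penc and J. G. Rau, arXiv:2603.10112 (2026).

[6] J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Physique **41**, 1263 (1980).

[7] R. Moessner and J. T. Chalker, Phys. Rev. B **58**, 12049 (1998).

[8] M. Biskup, L. Chayes and S. A. Kivelson, Ann. Henri Poincaré **5**, 1181 (2004); M. Biskup, L. Chayes and Z. Nussinov, Commun. Math. Phys. **255**, 253 (2005).

[9] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

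[10] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[11] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 8.

[12] K. Hepp, Commun. Math. Phys. **2**, 301 (1966).

[13] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorem XIII.43.

[14] P. Lezaud, Ann. Appl. Probab. **8**, 849 (1998).
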